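# The iteration number of the two-dimensional Weisfeiler–Leman algorithm, with and without counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiefer and Schweitzer proved that the 2-dimensional Weisfeiler–Leman algorithm stabilizes on $n$-vertex graphs within $O(n^2/\log n)$ iterations, both with and without counting. With counting, the best known bound is now $5(n-1)$, due to Döring and Neuen. We lower it to $(13n-20)/6$ and construct graphs that need $(1-o(1))n$ iterations. Without counting, we improve the Kiefer–Schweitzer bound to $O(n^2/\log^2 n)$ and prove a matching lower bound. This determines, up to a constant factor, the worst-case quantifier depth needed to distinguish graphs in three-variable first-order logic.

## 1. Introduction

Let $G$ be a graph on a set $V$ of $n$ vertices. The colour $\chi_0(u,v)$ records whether $u,v$ are equal, adjacent, or neither. The 2-dimensional Weisfeiler–Leman algorithm computes

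$$\chi_{t+1}(u,v)=\Big(\chi_t(u,v),\ \{\!\{(\chi_t(u,w),\chi_t(w,v)):w\in V\}\!\}\Big).$$

Its *iteration number* is the least $T$ such that $\chi_T$ and $\chi_{T+1}$ induce the same partition of $V^2$. Let $\mathrm{WL}(n)$ be the maximum over $n$-vertex graphs. The *count-free* algorithm uses a set in place of the multiset, and we write $\mathrm{WL}^{\rm set}(n)$ for its maximum iteration number. The two versions correspond to three-variable first-order logic with counting, $\mathcal C^3$, and without counting, $\mathcal L^3$.

### Previous results

Kiefer and Schweitzer [KS] proved that both quantities are $O(n^2/\log n)$.

With counting, Lichter, Ponomarenko and Schweitzer [LPS] improved this to $O(n\log n)$. Döring and Neuen [DN] recently proved $\mathrm{WL}(n)\le 5(n-1)$.

Both improvements use matrix algebras, a method that relies on counting, as [LPS] point out. To our knowledge, $O(n^2/\log n)$ has remained the best count-free bound. In both settings the known lower bound is Fürer's $\Omega(n)$ [F].

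### New results

**Theorem 1.** For all $n\ge2$, $\mathrm{WL}(n)\le (13n-20)/6$. Moreover, $\mathrm{WL}(n)\ge(1-o(1))n$.

**Theorem 2.** $\mathrm{WL}^{\rm set}(n)=\Theta(n^2/\log^2 n)$.

**Corollary 3.** Consider pairs of $n$-vertex graphs.

1. Every pair distinguishable in $\mathcal C^3$ is distinguishable with quantifier depth less than $13n/6$.
2. Every pair distinguishable in $\mathcal L^3$ is distinguishable with depth $O(n^2/\log^2n)$, and some pairs require depth $\Omega(n^2/\log^2 n)$.
3. For fixed $k\ge2$, every pair distinguishable in $\mathcal L^{k+1}$ is distinguishable with depth $O(n^k/\log^2n)$.

The upper bounds in the two theorems hold in the generality of [KS]: $\chi_0$ may be any colouring that separates loops from other pairs and in which the converse of a colour class is a colour class. The lower bounds use simple uncoloured graphs. We do not determine the optimal leading constant in Theorem 1.

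### Sources of ideas

Section 3 builds on the potential function on matrix algebras of [LPS] and works with chains of matrix spaces, as in [DN]. Its new ingredient is Lemma 4. Section 4 uses parity constraints in the tradition of [CFI]. Section 5 refines two ideas from [KS]: separating large from small vertex classes, and using an auxiliary graph on subsets. Section 6 reuses vertices to compress a long construction, an idea used in different forms in [BN, GLNS].

## 2. Preliminaries

**Logic.** Two vertex pairs, possibly in different graphs, have the same colour $\chi_t$ if and only if they satisfy the same $\mathcal C^3$-formulas of quantifier depth at most $t$. The same holds for count-free colours and $\mathcal L^3$ [IL, CFI]. In either setting this gives:

**(L)** If $G$ has iteration number $T$ and is distinguishable from $H$, then depth $T+3$ suffices.

Indeed, if $G$ and $H$ agree on sentences of depth $T+3$, the same colours $\chi_{T+1}$ occur in both. Then round $T+1$ splits no class of $V(G)^2\sqcup V(H)^2$. Hence no later round does, and the same colours occur in both graphs in every round.

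**Marking.** Suppose a graph has no isolated vertices and its vertex set is partitioned into *cells* $F_1,\dots,F_m$. To *mark* the cells, add a path $z_0z_1\cdots z_m$ and join $z_i$ to all of $F_i$ for $i\ge1$. Then add a vertex $c$ adjacent to all $z_i$, and a leaf adjacent to $c$. This adds $m+3$ vertices.

The leaf is the only vertex of degree one, so $c$ and the path are definable. The vertex $z_0$ is the only path vertex with no neighbour outside the path and $c$. Following the path, each $F_i$ is defined by an $\mathcal L^3$-formula depending only on $i$. This remains true if we then pad with isolated vertices.

**Matrices.** For the counting algorithm, let $W_t\subseteq\mathbb C^{V\times V}$ be the span of the indicator matrices of the classes of $\chi_t$. It contains $I$ and the all-ones matrix $J$, and it is closed under conjugate transposition.

The entries of products of these indicator matrices are the multiplicities in the definition of $\chi_{t+1}$. Thus $W_{t+1}$ is the smallest space that contains all $XY$ with $X,Y\in W_t$ and is closed under entrywise products. In particular, $\chi_t$ is stable exactly when $W_t$ is closed under matrix multiplication.

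## 3. The upper bound with counting

An *algebra* will mean a subalgebra of $M_n(\mathbb C)$ that contains $I$ and is closed under conjugate transposition. Such an algebra is semisimple: $B\cong\bigoplus_jM_{a_j}(\mathbb C)$ with $\sum_j a_j\le n$. Define

$$\Psi(B)=\sum_j\psi(a_j),\qquad \psi(1)=\tfrac23,\qquad \psi(a)=\tfrac{13}6a-2\quad(a\ge2).$$

For $n\ge2$ we have $\Psi(B)\le\frac{13}6n-2$. For one block this follows from monotonicity of $\psi$. For several blocks it follows from $\psi(a)\le\frac{13}6a-\frac32$.

The following lemma shows that each iteration can be paid for by one unit of $\Psi$.

**Lemma 4.** Let $B$ be an algebra, $X$ a Hermitian matrix, and $A$ the algebra they generate. Put $g=\Psi(A)-\Psi(B)$ and $d=\lfloor g\rfloor$. Then $g\ge0$, and $A$ is spanned by products of at most $2^d$ factors from $B\cup\{X\}$.

*Proof.* Let $z_j$ be the identity of the $j$-th block of $B$, and $e_j$ a minimal projection in that block. Call $j$, and the corresponding simple $B$-module, *small* if $a_j=1$ and *big* otherwise.

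Let $S_l$ run over the simple $A$-modules. Decompose $S_l$ into simple $B$-modules. Let $m_{lj}$ be the number of summands of type $j$, and let $s_l$ and $b_l$ be the total numbers of small and big summands. Put

$$w_l=s_l+2b_l,\qquad p_j=\sum_lm_{lj}\ge1,\qquad \Lambda_j=\sum_lm_{lj}w_l,$$

$$\gamma_l=\psi(\dim S_l)-\sum_jm_{lj}\psi(a_j).$$

Then

$$g=\sum_j(p_j-1)\psi(a_j)+\sum_l\gamma_l.\tag{1}$$

If $S_l$ has only one summand, then $\gamma_l=0$. Otherwise, substituting $\dim S_l=\sum_jm_{lj}a_j$ gives

$$\gamma_l=\tfrac32s_l+2b_l-2=w_l-2+\tfrac12s_l\ge1.\tag{2}$$

So every term of (1) is zero or at least $2/3$, and always $\gamma_l\ge w_l-2$.

Let $P_r$ be the span of the products of at most $r$ factors, with $P_0=\mathbb CI$.

**Step 1. We show that**

* $Az_j\subseteq P_{\Lambda_j-1}$ if $j$ is big;
* $Az_j\subseteq P_{\Lambda_j}$ and $A=P_{\Lambda_j-1}+A(I-z_j)$ if $j$ is small.

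The left module $M=Ae_j$ is isomorphic to $\bigoplus_lS_l^{\oplus m_{lj}}$. As a $B$-module, write $M=M'\oplus M''$, where $M'$ collects the small summands and $M''$ the big ones. For a subspace $Y\subseteq M$, let $BY$ be the $B$-module it generates, and let $K(Y)$ be the largest $B$-module inside $Y\cap M''$. Define

$$\phi(Y)=\dim(Y\cap M')+\operatorname{length}K(Y)+\operatorname{length}(BY\cap M'').$$

All three terms are monotone in $Y$, and $\phi(M)=\Lambda_j$.

Put $Y_0=Be_j$ and $Y_{r+1}=BY_r+XY_r$. Then $\phi(Y_0)$ is $1$ for small $j$ and $2$ for big $j$.

Suppose $Y_r\ne M$. Then $Y_{r+1}\supsetneq Y_r$, since otherwise $Y_r$ would be an $A$-module containing $e_j$. We claim that $\phi$ increases. Let $N=BY_r\cap M''$, which contains the projection of $Y_r$ to $M''$.

* If $N\not\subseteq Y_r$, the second term increases, because $N\subseteq Y_{r+1}$.
* If $N\subseteq Y_r$, then $Y_r=(Y_r\cap M')\oplus N$. Either the third term increases, or $Y_{r+1}=(Y_{r+1}\cap M')\oplus N$ and the first term increases.

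Hence $Y_r=M$ for $r=\Lambda_j-\phi(Y_0)$. The space $Y_r$ is spanned by $P_rBe_j$, and $Az_j$ is spanned by $Ae_jB$. Therefore $Az_j\subseteq P_{r+1}$. For small $j$ we have $e_j=z_j$ and $Az_j=P_rz_j$, which also gives $A=P_r+A(I-z_j)$.

**Step 2. We show that $\Lambda_j\le2^d+1$ for every $j$, with equality for at most one small $j$.**

Together with Step 1 this gives $A=P_{2^d}$: every $Az_j$ lies in $P_{2^d}$, except possibly for one small $j$, and the last identity of Step 1 handles that exception.

Fix $j$, and let $l$ range over the indices with $m_{lj}>0$. Write $p=p_j$, $w=\max_lw_l$, and

$$g_j=(p-1)\psi(a_j)+\sum_l\gamma_l\le g<d+1.$$

We have

$$\Lambda_j\le pw,\qquad g\ge(p-1)\psi(a_j)+w-2.\tag{3}$$

If $j$ is small, then $s_l\ge1$, and

$$w_l\le1+\tfrac32\gamma_l.\tag{4}$$

Indeed, either $w_l=1$, or (2) gives $w_l\le\gamma_l+\frac32$ and $\gamma_l\ge1$.

*Case 1: $j$ is big.* By (3), $d\ge2(p-1)+w-2$. If $p=1$, then $\Lambda_j\le d+2\le2^d+1$. If $p\ge2$, then $\Lambda_j\le2^{p-1}2^{w-1}\le2^d$.

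*Case 2: $j$ is small and all $m_{lj}\le1$.* By (4), $\Lambda_j\le1+\frac32g_j$. Suppose $\Lambda_j>2^d$. Then

$$2^d\le\Lambda_j-1\le\tfrac32g_j\le\tfrac32g<\tfrac32(d+1)\le2^d+1.$$

Thus $\Lambda_j=2^d+1$ and $g-g_j<2/3$. So every term of (1) not included in $g_j$ vanishes.

Any other small $j'$ therefore has $p_{j'}=1$, so $\Lambda_{j'}=w_{l'}$ for a single $l'$. If $\gamma_{l'}=0$, then $w_{l'}=1$. Otherwise $S_{l'}$ also has a summand of type $j$, so $s_{l'}\ge2$ and $w_{l'}\le\gamma_{l'}+1<d+2$. In either case $\Lambda_{j'}\le d+1\le2^d$.

*Case 3: $j$ is small and $m=\max_lm_{lj}\ge2$.* A module $S_l$ attaining the maximum has a summand of another type. Otherwise $B$ would act on it by scalars, and an eigenvector of $X$ would span a proper $A$-submodule. By (1) and (2),

$$g\ge\tfrac23(m-1)+\tfrac32(m+1)-2.$$

If $m=2$, this gives $d\ge3$. Moreover $m_{lj}w_l\le m_{lj}+2\gamma_l$, by (4) when $m_{lj}=1$ and by (2) when $m_{lj}=2$. Summing gives $\Lambda_j\le1+2g_j<2d+3$. Hence $\Lambda_j\le2d+2\le2^d$.

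If $m\ge3$, then $d\ge5$. By (3), $\frac23p+w<d+\frac{11}3$. The inequality of arithmetic and geometric means gives

$$\Lambda_j\le pw\le\tfrac38\big(d+\tfrac{11}3\big)^2\le2^d.\qquad\blacksquare$$

**Proof of the upper bound in Theorem 1.** Start with $t_0=0$ and $B_0=\operatorname{span}\{I,J\}\subseteq W_0$. Then $\Psi(B_0)=4/3$.

Given an algebra $B_i\subsetneq W_{t_i}$, choose a Hermitian $X\in W_{t_i}\setminus B_i$. Let $B_{i+1}$ be generated by $B_i$ and $X$, and put

$$t_{i+1}=t_i+\lfloor\Psi(B_{i+1})-\Psi(B_i)\rfloor.$$

A product of at most $2^d$ elements of $W_t$ lies in $W_{t+d}$. So Lemma 4 gives $B_{i+1}\subseteq W_{t_{i+1}}$.

The dimensions of the $B_i$ strictly increase, so eventually $B_i=W_{t_i}$. Then $\chi_{t_i}$ is stable, and

$$t_i\le\Psi(B_i)-\Psi(B_0)\le\tfrac{13}6n-2-\tfrac43=\frac{13n-20}6.\qquad\blacksquare$$

By (L), this also proves Corollary 3(1).

## 4. The lower bound with counting

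We construct a graph with an orthogonal basis of $\mathbb C^V$ such that the algorithm spends one round on almost every basis vector.

### Cells and characters

Let $q\ge4$ be a power of two. Let $U=U_1\oplus U_2$ be an $\mathbb F_2$-space with $|U_1|=|U_2|=q$. The vectors outside $U_1\cup U_2$ form a $(q-1)\times(q-1)$ grid. Traversing its rows in alternating directions, list them as $y_0,\dots,y_k$, where $k=(q-1)^2-1$ and $y_{j-1}+y_j\in U_1\cup U_2$. Put

$$\ell_j=\{y_{j-1},\,y_j,\,y_{j-1}+y_j\}\qquad(1\le j\le k).$$

Two distinct vectors lie together in at most one $\ell_j$.

Let $R\ge1$. For each $(b,z)\in\mathbb Z_3\times\{0,\dots,R\}^k$, take a *main cell*, which is a copy of the dual space of $U$. Call it *interior* if no coordinate of $z$ is zero. For a main cell $Q$ and $y\in U$, let $(Q,y)$ denote the character $x\mapsto(-1)^{x(y)}$ of $Q$.

Fix a basis of $U$ inside $U_1\cup U_2$. For each main cell $Q$ and basis vector $e$, add a cell $\mathbb Z_2$. Call its nontrivial character the *twin* of $(Q,e)$.

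Marking and padding vertices, added below, count as one-vertex cells with only a trivial character. Extend all characters by zero to column vectors in $\mathbb C^V$. They form an orthogonal basis.

### Labels and times

All trivial characters get one common label. For $y\ne0,y_k$, the character $y$ of the cell $(b,z)$ gets the label

$$\big(b,\ y,\ (z_j)_{j:\,y\notin\ell_j}\big).$$

In particular, $y_0$ gets $(b,y_0,(z_2,\dots,z_k))$. The character $y_k$ gets $(b+1,y_0,(z_1,\dots,z_{k-1}))$. A twin gets the label of its original.

Labels within a cell are distinct. We also have:

**(∗)** Two distinct cells share at most one nontrivial label, unless they are $(b,z)$ and $(b,z')$ with $z,z'$ differing in exactly one coordinate $j$. In that case their common nontrivial labels are exactly those of the three vectors in $\ell_j$.

To see this, note that main cells with different $b$ can share only a label belonging to $y_k$ in one and to $y_0$ in the other. Since $b\in\mathbb Z_3$, this is possible in only one direction. Cells with the same $b$ share the label of $y$ exactly when $y\in\ell_j$ for every coordinate $j$ in which they differ.

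View each interior cell as an arc from its $y_0$-label to its $y_k$-label. These arcs form the product of a directed triangle and a de Bruijn digraph. All in- and out-degrees equal $R$. The digraph is strongly connected, because the de Bruijn digraph has walks of every length at least $k-1$ between any two vertices. Let $Q_0,\dots,Q_{3R^k-1}$ be an Euler tour.

Give $(Q_i,y_j)$ the *time* $\tau=ik+j$, and give all other characters time $0$. The largest time is $N=3kR^k$. Characters with the same positive time have the same label.

Let $E_t$ be the equivalence relation on characters given by having the same label and the same value of $\max(\tau,t)$. For $t<N$, the relation $E_{t+1}$ arises from $E_t$ by merging the characters of time $t+1$ with the earlier characters of their label.

For each ordered pair of cells, pairs of characters form a group under entrywise multiplication. Let $\overline E_t$ be obtained from $E_t$ by taking the generated subgroup for each pair of cells. Then

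$$\overline E_t\subseteq E_{t+1}.\tag{5}$$

By (∗), only two cells sharing the labels of some $\ell_j$ need checking. A new pair can be generated only if $E_t$ relates their copies of $y_{j-1}$ or their copies of $y_j$. Two such copies never have the same positive time, so both have time at most $t$. Then all of $\ell_j$ has time at most $t+1$ in both cells, which proves (5).

### The graph

Let $x$ and $x'$ lie in distinct main or two-vertex cells $F$ and $F'$. Join them if $u(x)=v(x')$ for all $(u,v)\in E_0$ with $u$ on $F$ and $v$ on $F'$. The $F\times F'$ block of the adjacency matrix is then the average of $uv^\top$ over the corresponding pairs in $\overline E_0$.

The edges between main cells and their twin cells ensure that no vertex is isolated. Mark these cells, and pad as desired.

**The algorithm is slow.** Write $W(E)=\operatorname{span}\{uv^\top:(u,v)\in E\}$. By orthogonality, $W(E_t)$ is closed under matrix products. Its closure under entrywise products is $W(\overline E_t)$. Since $W_0\subseteq W(\overline E_0)$, induction using (5) gives

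$$W_t\subseteq W(E_{t+1}).\tag{6}$$

**The algorithm reaches time $N$.** Let $W_\infty$ be the stable space, and call $(u,v)$ *derived* if $uv^\top\in W_\infty$. Being derived is symmetric, transitive, and preserved by entrywise products.

By marking, $W_\infty$ contains the diagonal projections onto the marked cells. The adjacency block between $Q$ and a twin cell shows that $(Q,e)$ and its twin form a derived pair. Hence $(u,u)$ is derived for basis characters and twins, and then, by entrywise products, for all characters of marked cells. Multiplying the adjacency matrix by $uu^\top$ on the left and $vv^\top$ on the right shows that every $E_0$-pair of nontrivial characters is derived.

Suppose this holds for $E_t$, where $t<N$. Write $t+1=ik+j$ with $1\le j\le k$. Let $P$ be the cell obtained from $Q_i$ by setting coordinate $j$ to zero. The relation $E_t$ links the copies of $y_{j-1}$ in $P$ and $Q_i$, and also their copies of $y_{j-1}+y_j$. Multiplying, their copies of $y_j$ form a derived pair, which lies in $E_{t+1}\setminus E_t$. Transitivity gives the statement for $E_{t+1}$.

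So some pair outside $E_{N-1}$ is derived. The matrices $uv^\top$ are linearly independent, and (6) shows that the iteration number is at least $N-1$.

**Size.** Before padding, the number of vertices is

$$n_R=3(R+1)^k(q^2+1+6\log_2q)+3.$$

For fixed $q$ we have $n_{R+1}/n_R\to1$. Padding therefore gives

$$\liminf_{n\to\infty}\frac{\mathrm{WL}(n)}n\ge\frac{(q-1)^2-1}{q^2+1+6\log_2q}.$$

Letting $q\to\infty$ completes the proof of Theorem 1. $\blacksquare$

## 5. The upper bound without counting

A *relation chain* on $V$ is a sequence $\mathcal R_0\subseteq\mathcal R_1\subseteq\cdots$ of Boolean algebras of subsets of $V^2$ with the following properties. Each contains the diagonal $\Delta$ and is closed under converse, and $C\circ D\in\mathcal R_{t+1}$ whenever $C,D\in\mathcal R_t$. We compose from left to right.

The unions of count-free colour classes form a relation chain. So the upper bound in Theorem 2 follows from the next result.

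**Proposition 5.** In a relation chain on $n$ points, $\mathcal R_t\ne\mathcal R_{t+1}$ for only $O(n^2/\log^2n)$ values of $t$.

*Proof.* Assume $n$ is large, and put $L=\frac16\ln n$. Write $D(u)=\{v:(u,v)\in D\}$. For $D,D'\in\mathcal R_t$, the relation

$$[D=D']:=\{(x,y):D(x)=D'(y)\}$$

lies in $\mathcal R_{t+1}$. Its complement is $(D\circ(D'^{\,c})^{-1})\cup(D^c\circ D'^{-1})$.

A *fibre* at time $t$ is a set $F$ whose diagonal $\Delta_F$ is an atom of $\mathcal R_t$. The fibre partition changes at most $n-1$ times, and fewer than $2n$ distinct fibres ever occur.

Call $t\ge1$ *quiet* if the fibre partitions at times $t-1$ and $t+3$ agree. All but at most $4n$ times are quiet. For quiet $t$ and fibres $F,F'$ at time $t$:

* **(Q1)** $F\times F'\in\mathcal R_t$, because it equals $(\Delta_F\circ V^2)\cap(V^2\circ\Delta_{F'})$.
* **(Q2)** If $D\in\mathcal R_{t+2}$ is a nonempty subset of $F\times V$, then $D(u)\ne\emptyset$ for every $u\in F$. Indeed, $(D\circ D^{-1})\cap\Delta$ lies in $\mathcal R_{t+3}$ and must equal $\Delta_F$.

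For each quiet $t$ with $\mathcal R_t\ne\mathcal R_{t+1}$, choose an atom $C$ of $\mathcal R_t$ and $D\in\mathcal R_{t+1}$ with $\emptyset\ne D\subsetneq C$. By (Q1), $C\subseteq F\times F'$ for some fibres. Passing to converses, assume $|F'|\le|F|$.

By (Q2), for every $u\in F$ the set $C(u)$ splits into two nonempty parts, $D(u)$ and $(C\setminus D)(u)$. Call $t$ *heavy* if every such part $S$, for every $u\in F$, satisfies $|S|^2|F|>L^3$. Otherwise call $t$ *light*.

**Heavy times.** Here $|F|>L$, since $|S|\le|F|$. Consider the heavy times with

$$4^iL<|F|\le4^{i+1}L$$

for a fixed $i\ge0$. All their parts have size greater than $\theta=L/2^{i+1}$.

A fixed vertex $u$ belongs to $F$ at no more than $n/\theta$ of these times. To see this, maintain a family of disjoint parts, initially empty. At each such time, $C(u)$ is contained in one member or is disjoint from all members, because $C$ is an atom. Remove that member, if there is one, and insert the two parts of $C(u)$. The family grows each time, and its members have size greater than $\theta$.

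Counting pairs $(t,u)$ with $u\in F$, the total number of heavy times is at most

$$\sum_{i\ge0}\frac{n\cdot n2^{i+1}/L}{4^iL}=\frac{4n^2}{L^2}.$$

**Light times.** After possibly exchanging $D$ and $C\setminus D$, choose $u\in F$ such that $S_t=D(u)$ satisfies $|S_t|^2|F|\le L^3$. Put

$$K_t=\{x:D(x)=S_t\}\subseteq F.$$

We first show that only $O(n^{3/2})$ distinct sets occur as $S_t$ or $K_t$.

*The sets $S_t$.* Fix $F'$. If $|F'|\le L$, it has at most $2^L\le\sqrt n$ subsets. Otherwise write $|F'|=x^2L$ with $x>1$. Then $|S_t|\le L/x$. The estimate $\sum_{i\le b}\binom si\le(es/b)^b$, valid for real $0<b\le s$, bounds the number of choices by

$$(ex^3)^{L/x}\le e^{3L}=\sqrt n.$$

*The sets $K_t$.* Fix $F$, which has size at most $L^3$. Let $\tau$ be the last light time with this $F$. Let $\mathcal E$ be the family of equivalence relations on $F$ that belong to $\mathcal R_{\tau+2}$. It contains $\Delta_F$ and $F^2$, and it is closed under intersection. Each $K_t$ with this $F$ is a class of a member of $\mathcal E$, namely $[D=D]\cap F^2$.

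If $E\subsetneq E'$ belong to $\mathcal E$, apply (Q2) at time $\tau$ to $E'\setminus E$. It shows that every $E'$-class contains at least two $E$-classes. So a chain in $\mathcal E$ has at most $\log_2|F|$ strict inclusions.

Adding pairs greedily, each $E\in\mathcal E$ is therefore the least member of $\mathcal E$ containing some set of at most $\log_2|F|$ pairs. The number of possible $K_t$ is thus at most

$$|F|^{1+2\log_2|F|}\le\exp(O((\log\log n)^2))=O(\sqrt n).$$

Summing both estimates over all fibres gives $O(n^{3/2})$ sets.

*A forest.* Put $d=2+\lceil2\log_2n\rceil$, and fix a residue class modulo $d$. Form a bipartite multigraph with the sets $K_t$ on one side and the sets $S_t$ on the other. It has an edge $K_tS_t$ for each light time in that residue class. We claim that it is a forest.

Otherwise, let $t$ be the latest time on a cycle. The other edges form a path

$$K_t=K^1,S^1,K^2,S^2,\dots,K^r,S^r=S_t,$$

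with $r\le n^2$ and all times at most $t-d$. Let $D_i$ and $D_i'$ be the relations chosen for the edges $K^iS^i$ and $K^{i+1}S^i$. Then $E_i=[D_i=D_i']$ belongs to $\mathcal R_{t-d+2}$, and $E_i(x)=K^{i+1}$ for every $x\in K^i$.

Composing in a balanced binary tree gives

$$D^*=E_1\circ\cdots\circ E_{r-1}\circ D_r\in\mathcal R_t.$$

For $u\in K_t$ we have $D^*(u)=S_t$, a nonempty proper subset of $C(u)$, where $C$ is the atom chosen at time $t$. So $D^*$ splits an atom of $\mathcal R_t$, a contradiction.

Each of the $d$ forests has $O(n^{3/2})$ edges. Altogether, the chain grows at most

$$4n+4n^2/L^2+O(n^{3/2}\log n)=O(n^2/\log^2n)$$

times. $\blacksquare$

By (L), this also gives the upper bound in Corollary 3(2).

**Proof of Corollary 3(3).** We use the projection argument of [DN]. For each $\bar a\in V^{k-2}$, the relations defined by $\mathcal L^{k+1}$-formulas $\varphi(\bar a,x,y)$ of depth at most $t$ form a relation chain.

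For all but $O(n^{k-1})$ values of $t$, depths $t$ and $t+2$ induce the same partition of $V^{k-1}$. Suppose that, at such a time, a depth-$t$ class of $k$-tuples splits at depth $t+1$. The $(k-1)$-prefixes of its members all have the same depth-$(t+2)$ type. So each prefix extends into every new class, and one of the $n^{k-2}$ chains grows.

The partition of $V^k$ therefore stabilizes at some depth $T=O(n^k/\log^2n)$. The argument for (L), applied to $k$-tuples, shows that depth $T+k+1$ suffices. $\blacksquare$

## 6. The lower bound without counting

By (L), the following proposition completes the proofs of Theorem 2 and Corollary 3.

**Proposition 6.** For all large $n$, there are two $n$-vertex graphs that are distinguishable in $\mathcal L^3$, but only with quantifier depth $\Omega(n^2/\log^2n)$.

We build a strip of triangles along which information moves one step per round. We then fold a strip of length $\Theta(p^2)$ onto $p$ cells of size $O(\log p)$. Random coordinates prevent different visits to a cell from interacting.

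### 6.1 An additive gadget

**Lemma 7.** For each $h\ge100$ there are an abelian group $\Gamma$ of order $s=49h^2$ and a set $A\subseteq\Gamma$ such that, with $D=A+A$:

1. $A-A=A+D=\Gamma$;
2. $s/49\le|A|<|D|<s/2$;
3. $z+A\subseteq D$ if and only if $z\in A$;
4. no translate of $-A$ is contained in $D$;
5. $z+A=A$ only for $z=0$.

*Proof.* Let $S=\{0,1,3,9\}\subseteq\mathbb Z_h$, so that

$$S+S=\{0,1,2,3,4,6,9,10,12,18\}.$$

If $x+S\subseteq S+S$, then considering $x$ and $x+1$ gives $x\in S\cup\{2\}$. The value $2$ fails because $5\notin S+S$. So $x\in S$.

If $x-S\subseteq S+S$, then considering $x$, $x-1$ and $x-9$ forces $x=10$. This fails because $7\notin S+S$.

Let $Q=\{1,2,4\}\subseteq\mathbb Z_7$. In $\Gamma_0=\mathbb Z_h\times\mathbb Z_7$, put

$$A_0=(\mathbb Z_h\times\{0\})\cup(S\times Q).$$

Then

$$D_0=A_0+A_0=(\mathbb Z_h\times\{0,1,2,4\})\cup((S+S)\times\{3,5,6\}).$$

Call the sets $\mathbb Z_h\times\{y\}$ rows. Property 1 holds for $A_0$ because $A_0$ contains a full row, $\{0\}\cup Q\cup-Q=\mathbb Z_7$, and $D_0$ meets every row.

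If $(x,y)+A_0$ or $(x,y)-A_0$ lies in $D_0$, the full row forces $y\in\{0\}\cup Q$. For $y\in Q$, the set $y+Q$ meets $\{3,5,6\}$. For $y\in\{0\}\cup Q$, so does $y-Q$. The two facts about $S$ now give properties 3 and 4. Property 5 holds because a period of $A_0$ must preserve the full row and the set $S$.

Take $\Gamma=\Gamma_0^2$ and $A=A_0\times A_0$. Properties 1, 3, 4 and 5 pass to the product. Property 2 follows from $|A|=(h+12)^2$ and $|D|=(4h+30)^2$. $\blacksquare$

Two subsets of a ground set *cross* if all four regions of their Venn diagram are nonempty.

**Lemma 8.** No two translates of sets among $\pm A,\pm D$ cover $\Gamma$. Moreover:

* **(a)** For $x\ne y$, the sets $x+A,y+A$ cross, and so do $x+D,y+D$.
* **(b)** The set $x+D$ always crosses $y-A$ and $y-D$.
* **(c)** The sets $x+A,z-A$ are disjoint if $z-x\notin D$, and cross otherwise.
* **(d)** We have $y+A\subsetneq x+D$ if $y-x\in A$. Otherwise these sets cross.

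The same statements hold after negating both sets.

*Proof.* The first assertion follows from property 2. Since $D$ contains a translate of $A$, property 1 shows that the sets in (a), (b) and (d) intersect. Those in (c) intersect exactly when $z-x\in A+A$.

It remains to consider containments. In (b) and (c), a containment would, possibly after negation, put a translate of $-A$ inside $D$. Containments in (d) are settled by properties 2 and 3. For (a) we need that $A$ and $D$ have no nonzero period. For $A$ this is property 5. If $z+D=D$, then $z+a+A\subseteq D$ for all $a\in A$. Property 3 gives $z+A=A$, so $z=0$. $\blacksquare$

### 6.2 Folding a strip

Let $p$ be a large prime and $N=p\lfloor p/8\rfloor$. The *strip* has positions $1,\dots,N$, *short edges* $\{t,t+1\}$, and *long edges* $\{t,t+2\}$.

Define $f(1),\dots,f(N)\in\mathbb Z_p$ by concatenating the sequences

$$0,d,2d,\dots,(p-1)d\qquad\text{for }d=1,3,\dots,2\lfloor p/8\rfloor-1.$$

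Then $f$ maps strip edges injectively to two-element subsets of $\mathbb Z_p$. Indeed, edges starting in block $d$ have difference $d$ or $2d$, except for at most one edge of difference $2d+2$. These numbers are respectively odd, $2$ modulo $4$, and $0$ modulo $4$, and all lie in $(0,p/2)$. So the difference determines the block and the kind of edge. The starting residue then determines the edge.

Take disjoint cells $F_i$, $i\in\mathbb Z_p$, each of size $s$. For every position $t$, choose a bijection $\pi_t:F_{f(t)}\to\Gamma$. A *$t$-set* is the preimage under $\pi_t$ of a translate of $\pm A$ or $\pm D$. We require:

**(X)** If $t\ne t'$ and $f(t)=f(t')$, every $t$-set crosses every $t'$-set.

Choose the bijections independently and uniformly. Each region in (X) is the intersection of two independent uniformly random sets of prescribed sizes at least $s/49$. It is empty with probability at most $(48/49)^{s/49}\le e^{-s/2401}$. So (X) fails with probability at most

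$$4N^2(4s)^2e^{-s/2401}.$$

This is less than $1$ for $h=\lceil C\sqrt{\ln p}\,\rceil$, where $C$ is a sufficiently large constant. Fix bijections satisfying (X), with $s=O(\log p)$.

### 6.3 The two graphs

For $g\in\Gamma$, define

$$A_t=\begin{cases}A&t\le N/2,\\ A+(-1)^tg&t>N/2.\end{cases}$$

Consider a strip edge with endpoints $t<t'$. Call $u\in F_{f(t)}$ and $v\in F_{f(t')}$ *related* if

$$\pi_{t'}(v)-\pi_t(u)\in\begin{cases}A_t&t'=t+1,\\ D&t'=t+2.\end{cases}$$

This is unambiguous because $f$ is injective on edges.

At *stage* $r\ge0$, all long edges are *visible*. The short edge $\{t,t+1\}$ is visible if $t\le r+1$ or $t\ge N-1-r$.

Let $G_g$ be the graph whose edges are the related pairs on strip edges visible at stage $0$. It has no isolated vertices. Mark its cells, giving $ps+p+3=O(p\log p)$ vertices. By Bertrand's postulate, we can choose $p=\Theta(n/\log n)$ and pad to exactly $n$ vertices. Then $N=\Theta(n^2/\log^2n)$.

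Fix $g\ne0$. We show that $G_0$ and $G_g$ satisfy Proposition 6.

**The graphs are distinguishable.** Let $\varphi_1(x,y)$ say that $x\in F_{f(1)}$ and $y\in F_{f(2)}$ are adjacent. Reusing three variables, define

$$\varphi_{t+1}(y,z):=\ y\in F_{f(t+1)}\ \wedge\ z\in F_{f(t+2)}\ \wedge\ \forall x\,\big(\varphi_t(x,y)\to x\sim z\big).$$

By induction, in both graphs $\varphi_t(u,v)$ defines the relation $\pi_{t+1}(v)-\pi_t(u)\in A$. Indeed, in coordinates the universal condition says $y-A\subseteq z-D$. By property 3, this is equivalent to $z-y\in A$.

Thus $\varphi_{N-1}$ agrees with adjacency on $F_{f(N-1)}\times F_{f(N)}$ in $G_0$. By property 5, it does not in $G_g$.

**Small depth does not suffice.** Treat each marking or padding vertex as a cell of its own. Let the label $\lambda_r(u,v)$ record:

* the cells of $u$ and $v$, and whether $u=v$;
* whether $u,v$ are related, if their cells form the image of a strip edge visible at stage $r$.

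The same labels occur in both graphs. The colour $\chi_0$ is the same function of $\lambda_0$ in both, and $\lambda_{r+1}$ determines $\lambda_r$.

**Claim.** For $r\le N/2-3$, the label $\lambda_{r+1}(u,v)$ determines

$$\{(\lambda_r(u,w),\lambda_r(w,v)):w\in V\},$$

by the same rule in both graphs.

*Proof.* Let $w$ range over one cell $Y$. One-vertex cells are immediate, so assume $|Y|=s$.

Say that $u$ *sees* $Y$ if its cell and $Y$ form the image of an edge visible at stage $r$. The vertices of $Y$ related to $u$ then form a $t$-set, where $t$ is the endpoint of that edge mapped to $Y$.

Suppose at most one of $u,v$ sees $Y$. The contributions of $w=u$ and $w=v$ are determined by $\lambda_r(u,v)$. The remaining $w$ realize every available possibility, since each $t$-set and its complement have more than two elements.

Now suppose both see $Y$, through edges $\{t_1,t\}$ and $\{t_2,t'\}$ with $Y=F_{f(t)}=F_{f(t')}$. These edges are determined by the cells. We must determine which Venn regions of the two related sets are nonempty.

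If $t\ne t'$, all four are nonempty by (X). So let $t=t'$. There are three cases.

1. If $t_1=t_2$, the sets are equal when $u=v$. Otherwise they cross by Lemma 8(a).
2. If $|t_1-t_2|\ge3$, they cross by Lemma 8(b).
3. Otherwise $\{t_1,t_2,t\}=\{a,a+1,a+2\}$ for some $a$.

In the third case, at least one short edge of this triangle is visible at stage $r$. Hence $a\le r+1$ or $a\ge N-2-r$. It follows that all three edges are visible at stage $r+1$, and that $a$ and $a+1$ lie on the same side of $N/2$.

Thus $A_a=A+c$ and $A_{a+1}=A-c$ for some $c\in\Gamma$. Subtracting $c$ from the coordinates at position $a+1$, we may assume $c=0$. Write $x,y,z$ for coordinates at positions $a,a+1,a+2$. Lemma 8(c) and (d) give:

| $t$ | The two sets | If $u,v$ are related | Otherwise |
|---|---|---|---|
| $a$ | $y-A,\ z-D$ | first strictly inside second | cross |
| $a+1$ | $x+A,\ z-A$ | cross | disjoint |
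| $a+2$ | $y+A,\ x+D$ | first strictly inside second | cross |

The sets are nonempty and never cover $Y$, so the table determines all four regions. The label $\lambda_{r+1}(u,v)$ records whether $u,v$ are related. This proves the claim.

By induction, for $r\le\lfloor N/2\rfloor-2$ the count-free colour $\chi_r$ is the same function of $\lambda_r$ in both graphs. So the same colours occur in both, and no $\mathcal L^3$-sentence of depth $r$ distinguishes them. Since $N=\Theta(n^2/\log^2n)$, Proposition 6 follows. $\blacksquare$
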